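\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,times,fullpage,mathrsfs}

\def\dd#1{{\,\rm d}#1}
\def\ve{\varepsilon}
\def\tr#1{\lfloor#1\rfloor}
\def\qed{{\quad\rule{1mm}{3mm}\,}}
\def\pf{\noindent {\em Proof.}\ }
\def\A{\mathscr{A}}
\def\E{\mathscr{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}

\title{\bf Energy method for the equality of two random\\
binary search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chern, Hwang and Mart\'\i nez found a complete asymptotic expansion,
beginning with
\[
    p_n = \rho^{-n-1}\left(6n+\tfrac{18}5+\tfrac{336}{3125}\,n^{-5}
    +\tfrac{1008}{3125}\,n^{-6}+\cdots\right),
\]
for the probability $p_n$ that two independent random binary search
trees coincide. We give a short proof of the whole expansion,
including the bounds on the powers of $\log n$. Integrating the
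underlying differential equation once gives an identity that
improves any approximation to the generating function by one order,
and the expansion follows by induction. No psi-series has to be
proved convergent or matched with the generating function.
\end{abstract}

\section{Introduction}

\paragraph{The problem.} Build a binary search tree (BST) from each
of two independent uniform permutations of $\{1,\dots,n\}$, and let
$p_n$ be the probability of getting the same tree twice.
Conditioning on the two roots gives $p_0=1$ and
\begin{align}\label{pn}
    p_n = n^{-2}\sum_{0\le j<n}p_jp_{n-1-j}\qquad(n\ge1).
\end{align}
The study of this sequence goes back to Mart\'\i nez
\cite{Martinez91,Martinez92}.

\paragraph{The nonlinear differential equation.} Since
$\sum_{0\le j<n}(j+1)(n-j)=n(n+1)(n+2)/6$, induction gives
$(n+1)6^{-n}\le p_n\le1$. Hence $P(z):=\sum_{n\ge0}p_nz^n$ has a
radius of convergence $\rho\in[1,6]$, and (\ref{pn}) says that
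$(zP')'=P^2$. In terms of
\[
    Z:=1-z/\rho,\qquad U(Z):=\rho P(z),
\]
this differential equation (DE) reads
\begin{align}\label{de}
    \bigl((1-Z)U'(Z)\bigr)'=U(Z)^2.
\end{align}

\paragraph{Asymptotics of $p_n$.} Our subject is the main result of
Chern, Hwang and Mart\'\i nez \cite[Theorem~1]{CHM10}; see
\cite{CFHM14} for the journal version.

\begin{thm}\label{thm-main}
As $n\to\infty$,
\begin{align}\label{pnn}
    p_n \sim \rho^{-n-1}\Biggl(6n+\frac{18}5+\sum_{j\ge6}n^{-j+1}
    \sum_{0\le\ell<\tr{j/6}}C_{j,\ell}(\log n)^\ell\Biggr),
\end{align}
where the constants $C_{j,\ell}$ are given explicitly by
(\ref{uj}), (\ref{Cjl}) and (\ref{c-series}) below.
\end{thm}

The value $\rho=3.14085\,75672\,02936\,95160\dots$ was computed
numerically in \cite{CHM10}, and we do not repeat that computation.
We give instead a finite test that encloses $\rho$ rigorously to any
precision, and carry it out for five decimals.

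\paragraph{Psi-series method.} The proof in \cite{CHM10} has four
ingredients. A formal solution of (\ref{de}) in powers of $Z$ and
$\log Z$, called a psi-series, is constructed. Its convergence is
established by inductive estimates for an infinite system of matrix
DEs, following Hille \cite{Hille73}. Its two free parameters are
then fitted to $P$ by solving two nonlinear equations at an interior
point. Finally, the absence of other singularities on $|z|=\rho$ is
taken from \cite{Martinez92}. There are other techniques for the
convergence of such series \cite{GG21,VS10}, but convergence alone
does not identify the sum with $P$, nor does it locate the other
singularities.

\paragraph{Energy method.} We work with $P$ itself throughout. For
$0<Z\le1$,
\[
    (1-Z)^2U'(Z)^2=\frac23\left((1-Z)U(Z)^3
    -\int_Z^1U(s)^3\dd s\right),
\]
because both sides vanish at $Z=1$ and, by (\ref{de}), both have
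derivative $2(1-Z)U^2U'$. Since $U$ is positive and decreasing, the
function $W:=\sqrt{6/U}$ is increasing, and for $0<Z<1$ the identity
becomes
\begin{align}\label{energy}
    W'=\frac{\sqrt{1-Z-W^6G}}{1-Z},\qquad
    G(Z):=\int_Z^1\frac{\dd s}{W(s)^6}.
\end{align}
This formula drives the proof. The term $W^6G$ tends to zero, so
$W\sim Z$. That term is then of order $Z$, so an approximation to
$W$ put into the right-hand side comes back one order better. A new
logarithm arises only from integrating $s^{-1}$ in $G$, and it is
multiplied at once by $W^6\sim Z^6$. This accounts for both the
missing terms and the bound $\tr{j/6}$ in (\ref{pnn}).

\paragraph{Related work.} The tools are classical. Energy integrals
for solutions that blow up go back to Keller \cite{Keller57} and
Osserman \cite{Osserman57}. The closest work is that of Costin and
Dupaigne \cite{CD10}, who iterate an energy integral to expand, in
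implicit form and on the real axis, the radial blow-up solutions of
$\Delta u=f(u)$ in a ball. Our $P(|x|^2)$, $x\in\mathbb{R}^2$, is
such a solution with $f(u)=4u^2$. Saito \cite{Saito79} studies the
local form of solutions of related Emden--Fowler equations at their
movable singularities. The substitution $U=6W^{-2}$ is the usual one
at a double pole in Painlev\'e analysis. Passing to logarithmic
time, so that a singularity becomes an equilibrium, is also a known
device; see \cite{Goriely01}. The shape of the local expansion
(\ref{UZ}) was conjectured in \cite{Martinez92}, and its first
coefficients are in \cite{CHM10}. Our test for $\rho$ refines the
inductive upper bound in the introduction of \cite{CHM10}.

\paragraph{Outline of this paper.} Section~\ref{sec:proof} proves
the local expansion of $P$ in three steps and deduces
Theorem~\ref{thm-main}. It ends with the evaluation of the
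constants.

\paragraph{Notations.} A \emph{cut-disk} is a set
$\{Z:0<|Z|<\delta,\ |\arg Z|<\pi\}$, where $\delta>0$ may be
decreased whenever convenient. Powers and logarithms take their
principal values, and $\|\cdot\|$ is the maximum norm.

\section{Energy method}\label{sec:proof}

We rely on two textbook results.
\begin{itemize}
\item \emph{Cauchy's existence theorem} \cite[Ch.~2]{Hille76}. If
$F(z,X)$ is analytic and $\|F\|\le M$ for $|z-z_0|\le a$ and
$\|X-X_0\|\le1$, then the problem $X'=F(z,X)$, $X(z_0)=X_0$ has a
unique analytic solution in $|z-z_0|<\min\{a,1/M\}$.

\item \emph{The transfer theorem} \cite{FO90}. If $g(w)$ is analytic
in $\{|w|<1+\ve\}\setminus[1,\infty)$ and is $O(|1-w|^a)$ as $w\to1$
there, with $a$ real, then $[w^n]g(w)=O(n^{-a-1})$.
\end{itemize}

\paragraph{Analytic properties of $P(z)$.} Theorem~\ref{thm-main}
will follow from this description of $P$.

\begin{prop}\label{prop-main}
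For some $\ve>0$, $P$ continues analytically to
$\{|z|<\rho+\ve\}\setminus[\rho,\infty)$. There are polynomials
$u_j$, with $u_0=6$ and $\deg u_j\le\tr{j/6}$, such that for every
$m\ge0$
\begin{align}\label{UZ}
    U(Z)=\sum_{0\le j\le m}u_j(\log Z)\,Z^{j-2}
    +O\bigl(|Z|^{m-3/2}\bigr)
\end{align}
as $Z\to0$ in a cut-disk.
\end{prop}

\paragraph{Proof of Proposition~\ref{prop-main}. I. The circle of
convergence.} Put $Q:=zP'$, so that
\begin{align}\label{sys}
    P'=Q/z,\qquad Q'=P^2.
\end{align}
We compare $(P,Q)$ with $(\lambda P(\lambda z),\lambda Q(\lambda
z))$, which solves the same system.

\begin{lmm}\label{lmm-circle}
The only singularity of $P$ on $|z|=\rho$ is $\rho$, and
$P(x)\to\infty$ as $x\uparrow\rho$.
\end{lmm}

\pf If $P$ and $Q$ are bounded on a radius, then its endpoint is a
regular point: Cauchy's theorem, applied at points of the radius
approaching the endpoint, continues $(P,Q)$ to disks of a fixed
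size.

Let $|\omega|=1$, $\omega\ne1$, and $x_0:=\rho/2$. Since all $p_n$
are positive, $|P(\omega x_0)|<P(x_0)$ and $|Q(\omega x_0)|<Q(x_0)$.
So for some $\lambda\in(0,1)$ the inequalities
\begin{align}\label{compare}
    |P(\omega x)|<\lambda P(\lambda x),\qquad
    |Q(\omega x)|<\lambda Q(\lambda x)
\end{align}
hold at $x=x_0$. If they hold on $[x_0,x)$, where $x<\rho$, then
(\ref{sys}) gives
\begin{align*}
    |P(\omega x)|&<\lambda P(\lambda x_0)
    +\int_{x_0}^x\lambda Q(\lambda s)\frac{\dd s}s
    =\lambda P(\lambda x),\\
    |Q(\omega x)|&<\lambda Q(\lambda x_0)
    +\int_{x_0}^x\lambda^2P(\lambda s)^2\dd s
    =\lambda Q(\lambda x).
\end{align*}
There is thus no first point of failure, and (\ref{compare}) holds
on $[x_0,\rho)$. Its right-hand sides are bounded because
$\lambda<1$, so $\omega\rho$ is regular.

The circle of convergence carries a singularity, which must now be
$\rho$. If the increasing function $P$ were bounded on $[0,\rho)$,
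then so would be $Q(x)=\int_0^xP(s)^2\dd s$, and $\rho$ would be
regular. \qed

\paragraph{Proof of Proposition~\ref{prop-main}. II. The leading
term.} We read the leading term off (\ref{energy}) on the real axis
and then carry it around the singularity.

\begin{lmm}\label{lmm-lead}
The function $U$ continues analytically to a cut-disk, in which
$Z^2U(Z)\to6$ uniformly as $Z\to0$.
\end{lmm}

\pf Let first $Z\downarrow0$. By Lemma~\ref{lmm-circle}, $W(Z)$
decreases to $0$, so
\[
    W^6G=\int_Z^1\bigl(W(Z)/W(s)\bigr)^6\dd s\to0
\]
by bounded convergence. Then (\ref{energy}) gives $W'\to1$, and
hence $W/Z\to1$. Consequently
\[
    u:=Z^2U=6(Z/W)^2\to6,\qquad
    v:=Z^3(1-Z)U'=-12(1-Z)(Z/W)^3W'\to-12.
\]
By (\ref{de}), the vector $X:=(Z,u,v)$, as a function of
$\tau:=\log Z$, solves the autonomous system
\[
    \frac{\dd X}{\dd\tau}=F(X)
    :=\Bigl(Z,\ 2u+\frac v{1-Z},\ 3v+u^2\Bigr).
\]
We have just seen that $X(\tau)\to X_*:=(0,6,-12)$ as
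$\tau\to-\infty$ on the real axis. Note that $F(X_*)=0$.

A solution that starts near an equilibrium stays near it for a
bounded time, whether real or complex. In detail, let $L$ be a
Lipschitz constant of $F$ on $\|X-X_*\|\le\frac12$, and put
$\eta(t):=\|X(t)-X_*\|$ for real $t$. Choose $t_0<-\pi$ such that
$\eta(t)e^{L\pi}<\frac12$ for $t<t_0$. For such $t$, the Picard
iterates
\[
    X_0(\tau):=X(t),\qquad
    X_{k+1}(\tau):=X(t)+\int_t^\tau F(X_k(s))\dd s
\]
satisfy $\|X_k(\tau)-X_*\|\le\eta(t)e^{L|\tau-t|}$ in the disk
$|\tau-t|<\pi$, by induction on $k$. They therefore stay where $F$
is Lipschitz and converge to an analytic continuation of $X$ to this
disk, with $\|X-X_*\|\le\eta(t)e^{L\pi}$.

Continuations to overlapping disks agree on the real axis, hence on
the whole overlap. So $X$ is analytic in the half-strip
$\Re(\tau)<t_0$, $|\Im(\tau)|<\pi$, and tends to $X_*$ uniformly as
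$\Re(\tau)\to-\infty$. The map $Z=e^\tau$ takes this half-strip onto
a cut-disk. \qed

\medskip

Lemmas~\ref{lmm-circle} and~\ref{lmm-lead}, with the compactness of
the circle, give the first assertion of
Proposition~\ref{prop-main}.

\paragraph{Proof of Proposition~\ref{prop-main}. III. All further
terms.} Let $\A$ be the algebra of polynomials in $Z$ and
$Z^6\log Z$. It is spanned by the monomials $Z^j(\log Z)^\ell$ with
$0\le\ell\le\tr{j/6}$. For $\beta\ge0$, let $\E_\beta$ consist of
the functions that are analytic in some cut-disk and have there the
form $A+O(|Z|^\beta)$ with $A\in\A$. Clearly $\E_\beta$ is closed
under sums and products.

\begin{lmm}\label{lmm-closure}
Let $g\in\E_\beta$.
\begin{itemize}
\item[(a)] If $g\to1$ as $Z\to0$, then $g^a\in\E_\beta$ for every
real $a$.
\item[(b)] The function $Z^{-1}\int_0^Zg(s)\dd s$ lies in
$\E_\beta$.
\item[(c)] If $\beta\ne5$ and $H'=Z^{-6}g$, then
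$Z^6H\in\E_{\beta+1}$ and $Z^6H=O(|Z|)$.
\end{itemize}
\end{lmm}

\pf Part (a) is trivial for $\beta=0$. For $\beta>0$ we have
$g-1=O(|Z|^{\min\{\beta,1\}})$, and it suffices to truncate the
binomial series of $(1+(g-1))^a$.

For $k\ne-1$, the function $Z^k(\log Z)^\ell$ has a primitive equal
to $Z^{k+1}$ times a polynomial of degree $\ell$ in $\log Z$. This
gives (b), the error term being integrated along a segment.

In (c), the same fact shows that a monomial $Z^j(\log Z)^\ell$ of
$g$ with $j\ne5$ contributes to $Z^6H$ an element of $Z\A$. If
$j=5$, then $\ell=0$, and the contribution is $Z^6\log Z\in\A$. The
error term $O(|Z|^{\beta-6})$ of $H'$ has a primitive that is
$O(|Z|^{\beta-5})$: for $\beta>5$ integrate from $0$; for $\beta<5$
integrate from a fixed positive point along the real axis to $|Z|$,
and then along a circular arc to $Z$. The constant of integration
contributes a multiple of $Z^6$. Each of these contributions lies in
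$\E_{\beta+1}$ and is $O(|Z|)$. \qed

\medskip

By Lemma~\ref{lmm-lead}, the function $f:=W/Z=(Z^2U/6)^{-1/2}$ is
analytic and nonzero in a cut-disk and tends to $1$. In particular
$f\in\E_0$, and $G$ continues to the cut-disk as a primitive of
$-Z^{-6}f^{-6}$. We claim that
\begin{align}\label{gain}
    f\in\E_\beta\quad\Longrightarrow\quad f\in\E_{\beta+1}
    \qquad(\beta\ge0,\ \beta\ne5).
\end{align}
Indeed, $f^{\pm6}\in\E_\beta$ by (a). By (c), $Z^6G$ lies in
$\E_{\beta+1}$ and is $O(|Z|)$. The same is then true of
$W^6G=f^6\cdot Z^6G$, because the error $O(|Z|^\beta)$ in $f^6$ is
multiplied by $O(|Z|)$. The radicand in (\ref{energy}) thus tends to
$1$, and (\ref{energy}) holds in a cut-disk by analytic
continuation. So $W'\in\E_{\beta+1}$ by (a), and
$f=Z^{-1}\int_0^ZW'(s)\dd s\in\E_{\beta+1}$ by (b).

From (\ref{gain}) with $\beta=0$ we get $f\in\E_1\subset\E_{1/2}$,
and then $f\in\E_{m+1/2}$ for all $m\ge0$ by induction. By (a),
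$Z^2U=6f^{-2}\in\E_{m+1/2}$. This is (\ref{UZ}); the $u_j$ do not
depend on $m$ because the monomials $Z^j(\log Z)^\ell$ have distinct
orders of magnitude. Proposition~\ref{prop-main} is proved. \qed

\paragraph{Recurrence of $u_j$.} By Cauchy's estimates, (\ref{UZ})
may be differentiated term by term for $Z>0$. Substitute it into
(\ref{de}) and compare the coefficients of $Z^{j-4}$. With
$D:={\rm d}/{\rm d}\tau$, the polynomials $u_j(\tau)$ satisfy
\begin{align}\label{uj}
    (D+j+1)(D+j-6)\,u_j=(D+j-3)^2u_{j-1}+\sum_{0<i<j}u_iu_{j-i}
    \qquad(j\ge1).
\end{align}
The operator on the left is invertible on polynomials unless $j=6$.
Hence (\ref{uj}) determines all the $u_j$ from the single number
$c:=u_6(0)$. The first ones are
\[
    u_1=-\tfrac{12}5,\quad u_2=-\tfrac7{25},\quad
    u_3=-\tfrac{14}{125},\quad u_4=-\tfrac{63}{1250},\quad
    u_5=-\tfrac{161}{9375},\quad u_6=c-\tfrac{14}{3125}\,\tau.
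\]

\paragraph{Proof of Theorem~\ref{thm-main}.} We have
$\rho^{n+1}p_n=[w^n]U(1-w)$. Take $m\ge6$ in (\ref{UZ}). By
Proposition~\ref{prop-main} and the transfer theorem, the remainder
contributes $O(n^{-m+1/2})$. The terms $j=0,1$ contribute
$6(n+1)-\frac{12}5=6n+\frac{18}5$. The terms $2\le j\le5$ are
polynomials in $w$ and contribute nothing for $n>3$.

For the other terms, Stirling's formula gives
\[
    [w^n](1-w)^a=\frac{\Gamma(n-a)}{\Gamma(-a)\,n!}
    \sim\frac{n^{-a-1}}{\Gamma(-a)}\sum_{k\ge0}\frac{e_k(a)}{n^k},
\]
with the classical polynomials $e_0=1$, $e_1=a(a+1)/2,\dots$; see
\cite{FO90}. This expansion is locally uniform in $a\in\mathbb{C}$,
so it may be differentiated in $a$, and each differentiation
$\partial_a$ inserts a factor $\log(1-w)$ on the left. Collecting
the terms with the power $n^{-j+1}$, $6\le j\le m$, we find the
coefficient
\begin{align}\label{Cjl}
    \sum_{\ell}C_{j,\ell}(\log n)^\ell
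    =\sum_{6\le i\le j}u_i(\partial_a)\,
    \frac{e_{j-i}(a)\,n^{i-2-a}}{\Gamma(-a)}\Biggr|_{a=i-2}.
\end{align}
Here at most $\tr{j/6}$ derivatives are taken. Since $1/\Gamma(-a)$
vanishes at $a=i-2$, at least one of them must fall on that factor.
So the degree in $\log n$ is less than $\tr{j/6}$. As $m$ is
arbitrary, (\ref{pnn}) follows. \qed

\medskip

For example, (\ref{uj}) gives $u_7'=-\frac{98}{15625}$, and
(\ref{Cjl}) yields $C_{6,0}=-24u_6'=\frac{336}{3125}$ and
$C_{7,0}=10\,C_{6,0}+120u_7'=\frac{1008}{3125}$.

\paragraph{A series for $c$.} The number $c$ need not be found by
matching. Write $b_n:=6n+\frac{18}5$. Apply
$\frac1{24}(1-Z)^4({\rm d}/{\rm d}Z)^4$ to
$U-6Z^{-2}+\frac{12}5Z^{-1}$ and use (\ref{UZ}). As $Z\downarrow0$,
\[
    \sum_{n\ge1}\binom n4\bigl(\rho^{n+1}p_n-b_n\bigr)(1-Z)^n
    =c-\tfrac{14}{3125}\bigl(\log Z+\tfrac{25}{12}\bigr)+o(1).
\]
Since $-\log Z=\sum_{n\ge1}(1-Z)^n/n$, letting $Z\downarrow0$ gives
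\begin{align}\label{c-series}
    c=\frac7{750}+\sum_{n\ge1}\left(\binom n4
    \bigl(\rho^{n+1}p_n-b_n\bigr)-\frac{14}{3125\,n}\right);
\end{align}
the limit may be taken termwise because the terms are $O(n^{-2})$ by
(\ref{pnn}).

\paragraph{Numerical approximations to $\rho$.} Fix $r>0$ and
$N\ge0$. Put $a_n:=r^{n+1}p_n$ for $n\le N$ and $a_n:=b_n$ for
$n>N$, and let
\[
    d_n:=\sum_{0\le j<n}a_ja_{n-1-j}-n^2b_n\qquad(n>N).
\]
The sequence $r^{n+1}p_n$ also satisfies (\ref{pn}). If all
$d_n\ge0$, induction gives $r^{n+1}p_n\ge a_n$ for all $n$, so
$\rho\le r$. Likewise, if all $d_n\le0$, then $\rho\ge r$. This is a
finite test. Indeed, with $h_j:=a_j-b_j$, the identity
$\sum_{0\le j<n}b_jb_{n-1-j}=n^2b_n+\frac{84}{25}n$ gives
\begin{align}\label{dn}
    d_n=\Biggl(\frac{84}{25}\,n+2\sum_{0\le j\le N}h_jb_{n-1-j}
    \Biggr)+\sum_{0\le j<n}h_jh_{n-1-j},
\end{align}
where the bracket is linear in $n$ and the last sum vanishes for
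$n>2N+1$.

Take $N=6$, so that only
$p_0,\dots,p_6=1,1,\frac12,\frac29,\frac{13}{144},\frac7{200},
\frac{851}{64800}$ are needed. The numbers $10^6h_j$, rounded to
integers, are as follows.
\begin{center}
\begin{tabular}{|c|r|r|r|r|r|r|r|}\hline
$j$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\ \hline\hline
$r=3.14085$ & $-459150$ & $264939$ & $-107854$ & $26004$ & $-5861$
& $924$ & $-936$\\ \hline
$r=3.14086$ & $-459140$ & $265002$ & $-107706$ & $26279$ & $-5422$
& $1566$ & $-53$\\ \hline
\end{tabular}
\end{center}
For $n\ge7$, the bracket in (\ref{dn}) is at most $-0.04-0.02(n-7)$
in the first case and at least $0.014+0.006(n-7)$ in the second. In
both cases the last sum has modulus less than $0.004$. Therefore
\[
    3.14085\le\rho\le3.14086<\pi.
\]

The test decides every $r\ne\rho$ once $N$ is large. Let $\sigma$ be
the sign of $r-\rho$. By (\ref{pnn}) there is a $j_0$, independent
of $N$, such that $\sigma h_j\ge1$ for $j_0<j\le N$. Since $d_n$ is
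increasing in each $a_j$, replacing these $h_j$ by $\sigma$ can only
decrease $\sigma d_n$. Then (\ref{dn}) gives
$\sigma d_n\ge2\sum_{j_0<j\le N}b_{n-1-j}-O(n)$, uniformly in $N$.
The sum is of order $Nn$, so for large $N$ we have $\sigma d_n>0$
for all $n>N$.

\section{Conclusions}

The expansion (\ref{pnn}) rests on three elementary observations.
The symmetry $P(z)\mapsto\lambda P(\lambda z)$ excludes all other
singularities on the circle of convergence. In logarithmic time the
singularity is an equilibrium, so the real leading term extends to a
cut-disk. The identity (\ref{energy}) then supplies the remaining
terms one at a time, within the algebra generated by $Z$ and
$Z^6\log Z$. The argument does not address the convergence of the
psi-series, which the asymptotics of $p_n$ do not require.

\end{document}
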